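# A short proof that neutralized local entropy equals Brin–Katok local entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Ovadia and Rodriguez-Hertz proved that, for every invariant measure of a $C^{1+\beta}$ diffeomorphism, neutralized local entropy equals Brin–Katok local entropy almost everywhere. We give a proof consisting of two short covering lemmas and one application of Tonelli's theorem. Its only inputs from ergodic theory are Oseledets' theorem and the maximal ergodic inequality.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $m$, let $f$ be a $C^{1+\beta}$ diffeomorphism of $M$, and let $\mu$ be any $f$-invariant Borel probability measure. We may assume $0<\beta\le 1$. Put
$$d_n(x,y)=\max_{0\le j\le n}d(f^jx,f^jy),\qquad B_n(x,\rho)=\{y: d_n(x,y)\le\rho\}.$$
The *Brin–Katok local entropy* [3] is
$$h_\mu(x)=\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}-\frac1n\log\mu\big(B_n(x,\varepsilon)\big).$$
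The *neutralized local entropy* [2] is $\mathcal E_\mu(x)=\lim_{r\to0}\mathcal E^r_\mu(x)$, where
$$\mathcal E^r_\mu(x)=\limsup_{n\to\infty}-\frac1n\log\mu\big(B_n(x,e^{-rn})\big).$$
The limits in $\varepsilon$ and $r$ exist by monotonicity.

**Theorem.** *For every $r>0$ and $\mu$-almost every $x$,*
$$h_\mu(x)\le \mathcal E^r_\mu(x)\le h_\mu(x)+mr .$$
*Consequently $\mathcal E_\mu=h_\mu$ almost everywhere.*

### Earlier work

The equality $\mathcal E_\mu=h_\mu$ is the main theorem of Ben Ovadia and Rodriguez-Hertz [2, Theorem 3.4]. A related notion, $\alpha$-entropy, goes back to Thieullen [10]. The proof in [2] first uses the ergodic decomposition and the Brin–Katok integral formula to reduce to measures with almost constant local entropies and with nonzero exponents bounded away from zero. It then combines Besicovitch covers, return times to Pesin blocks, and estimates of the stable, central and unstable components in Pesin charts.

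Dong and Qiao [5, Theorem 1.1] proved the finer bound
$$\mathcal E^r_\mu\le h_\mu+r(d^u+d^s+d^c).$$
Here $d^u,d^s$ are the unstable and stable pointwise dimensions, and $d^c$ is the multiplicity of the exponent zero. This also implies the Theorem. Their proof uses Lyapunov charts, the partitions and conditional measures of Ledrappier and Young [6], a leafwise entropy formula of Ben Ovadia [1], and the density lemma of [2].

Chen, Xie and Zhou [4] show that a related orbit-counting entropy equals $h_\mu(f)+mr$ for ergodic measures of $C^\infty$ diffeomorphisms. They also show that this formula can fail in class $C^2$.

### What is new

The contribution of this note is the proof. It uses no Pesin charts, Lyapunov norms, invariant manifolds or Besicovitch covers. It also uses neither the ergodic decomposition nor any theorem about entropy. Non-ergodic measures and zero exponents need no separate treatment, so there are no reductions or cases.

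For a positive function $q$, define the *tube*
$$U_n(x)=\{y\in M:\ d(f^jx,f^jy)\le q(f^jx)\ \text{ for }0\le j\le n\}.$$
The proof has three steps.

1. For an explicit $q$, each tube embeds in a bounded part of an $m$-dimensional normed space, with small exponential distortion. Covering it at scale $\rho$ therefore takes about $\rho^{-m}$ sets.
2. Outside a set of small measure, a Bowen ball of small fixed radius is covered by few tubes. This step is needed because $q$ need not be bounded below, so a Bowen ball need not lie in one tube.
3. Tonelli's theorem turns these two counts into a direct comparison of $\mu(B_n(x,e^{-rn}))$ with $\mu(B_n(x,\varepsilon))$.

Several of the devices are borrowed. Step 1 uses the classical Lyapunov–Perron Green function with an exponential weight. The view of a Bowen ball as an effectively $m$-dimensional subset of the space of orbit segments also appears in [12]. Tubes of variable radius go back to Mañé [7], and Step 2 is a counting substitute for his partition lemma. Covering the part of a Bowen ball that lies in a set of large measure is an idea of Newhouse [8]. The integral estimate in Step 3 is a standard covering device.

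## 2. Standard facts

We use the following two theorems. Neither requires ergodicity.

**Oseledets' theorem** [9]. On an invariant Borel set of full measure there are a measurable $Df$-invariant splitting $T_xM=\bigoplus_iE_i(x)$ and invariant measurable exponents $\lambda_i(x)$ such that
$$\lim_{k\to\pm\infty}\frac1k\log|Df^k_xv|=\lambda_i(x)\qquad\text{for all }v\in E_i(x)\setminus\{0\}.$$

**Maximal ergodic inequality** [11, Chapter 1]. For every Borel set $Z$ and every $\delta>0$,
$$\mu\Big\{x:\ \sup_{n\ge0}\frac1{n+1}\sum_{j=0}^n\mathbf 1_Z(f^jx)>\delta\Big\}\le\frac{\mu(Z)}{\delta}.$$

We also use two covering facts. Both follow by taking a maximal separated set and comparing volumes.

* **(C1)** In any $m$-dimensional normed space, a ball of radius $b$ is covered by at most $(1+4b/t)^m$ sets of diameter at most $t$.
* **(C2)** For each $\kappa\ge1$ there is an integer $J$ such that, for all $t>0$, every subset of $M$ of diameter at most $\kappa t$ can be split into at most $J$ sets of diameter at most $t$.

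Fix a common Lipschitz constant $L>1$ for $f$ and $f^{-1}$, and write $F_x=\exp_{fx}^{-1}\circ f\circ\exp_x$. By compactness there are constants $c\in(0,1]$ and $H\ge1$ with the following properties. For every $x$, on the ball $\{|v|\le c\}\subset T_xM$, the map $\exp_x$ is injective and $2$-Lipschitz, $F_x$ is defined, and $\|DF_x(v)-Df_x\|\le H|v|^\beta$. The mean value inequality gives
$$|F_x(v)-F_x(v')-Df_x(v-v')|\le Ht^\beta|v-v'|\qquad\text{if }|v|,|v'|\le t\le c. \tag{1}$$

## 3. Tubes are $m$-dimensional

Put $\theta=L^{-2/\beta}\in(0,1)$.

**Lemma 1.** *Let $\eta>0$. There are an invariant Borel set $X$ of full measure, a constant $C$, and a Borel function $q:X\to(0,1]$ with*
$$\theta\le q(fx)/q(x)\le\theta^{-1}, \tag{2}$$
*such that for all $x\in X$, $n\ge0$ and $0<\rho\le1$, the tube $U_n(x)$ is covered by at most $Ce^{\eta n}\rho^{-m}$ sets of $d_n$-diameter at most $\rho$.*

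**Proof.** *The function $q$.* Only countably many numbers occur as an exponent on a set of positive measure. Choose $a\in(0,\eta/m)$ different from all of them. Let $X$ be the set of Oseledets points at which $a$ is not an exponent.

For $x\in X$, let $P_x$ be the projection onto $\bigoplus_{\lambda_i<a}E_i(x)$ along $\bigoplus_{\lambda_i>a}E_i(x)$. Either space may be zero. Define
$$G_k(x)=\begin{cases}Df_x^k\,P_x,&k\ge0,\\ Df^k_x\,(P_x-I),&k<0,\end{cases}\qquad\quad K(x)=1+\sum_{k\in\mathbb Z}e^{-ak}\|G_k(x)\|.$$
By Oseledets' theorem, applied to a basis adapted to the splitting, the terms of this series decay exponentially as $k\to\pm\infty$. So $K(x)<\infty$.

Invariance of the splitting gives $G_k(fx)=Df_{f^kx}\,G_k(x)\,(Df_x)^{-1}$. Hence $L^{-2}\le K(fx)/K(x)\le L^2$, and the function
$$q(x)=c\,\big(2HK(fx)\big)^{-1/\beta}$$
satisfies (2) and $q\le c$.

*Projecting onto linear orbits.* Fix $x\in X$ and $n$, and put $x_j=f^jx$. On $V=\bigoplus_{j=0}^nT_{x_j}M$ define
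$$\|w\|=\sum_{j=0}^ne^{-aj}|w_j|,\qquad \Delta_iw=w_i-Df_{x_{i-1}}w_{i-1}\quad(1\le i\le n).$$
The subspace $W=\{w:\Delta_iw=0\text{ for all }i\}$ has dimension $m$, since its elements are parametrized by $w_0$. Define a linear map $R:V\to V$ by
$$(Rw)_j=\sum_{i=1}^nG_{j-i}(x_i)\,\Delta_iw .$$
The operator $G_k-Df\circ G_{k-1}$ equals $I$ for $k=0$ and vanishes for $k\neq0$. Therefore $\Delta_j(Rw)=\Delta_jw$ for $1\le j\le n$. This means that $\Pi=I-R$ maps $V$ into $W$. By the definition of $K$,
$$\|Rw\|\le\sum_{i=1}^ne^{-ai}K(x_i)\,|\Delta_iw|. \tag{3}$$

*The embedding.* For $y\in U_n(x)$ put $v(y)=(\exp_{x_j}^{-1}f^jy)_{j=0}^n\in V$. Then $|v(y)_j|\le q(x_j)$ and $v(y)_i=F_{x_{i-1}}(v(y)_{i-1})$. Let $y,z\in U_n(x)$ and $w=v(y)-v(z)$. By (1),
$$|\Delta_iw|\le Hq(x_{i-1})^\beta|w_{i-1}|\le\frac{|w_{i-1}|}{2K(x_i)}.$$
So (3) gives $\|Rw\|\le\frac12\|w\|$, and hence
$$\tfrac12\|w\|\le\|\Pi w\|\le\tfrac32\|w\|.$$
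Since $v(x)=0$, the right inequality with $z=x$ shows that $y\mapsto\Pi v(y)$ maps $U_n(x)$ into the ball of radius $b=\frac32(1-e^{-a})^{-1}$ about $0$ in $W$. The left inequality gives
$$d_n(y,z)\le2\max_j|w_j|\le2e^{an}\|w\|\le4e^{an}\,\|\Pi v(y)-\Pi v(z)\|. \tag{4}$$

By (C1), this ball is covered by at most
$$(1+16be^{an}/\rho)^m\le(17b)^m e^{\eta n}\rho^{-m}$$
sets of diameter at most $\rho e^{-an}/4$. Their preimages cover $U_n(x)$, and by (4) they have $d_n$-diameter at most $\rho$. Take $C=(17b)^m$. ∎

## 4. Few tubes cover a Bowen ball

**Lemma 2.** *Let $0<\eta<1$, and let $X$ and $q$ be as in Lemma 1. There are $\varepsilon>0$ and a Borel set $Y\subset X$ with $\mu(Y)\ge1-\eta$ such that, for all $n\ge 0$, every set $A\subset Y$ of $d_n$-diameter at most $\varepsilon$ is covered by at most $2e^{\eta n}$ tubes $U_n(x)$ with $x\in X$.*

**Proof.** Take $J$ from (C2) with $\kappa=L/\theta$. Choose first $\delta\in(0,\eta)$ and then $\varepsilon>0$ so small that
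$$\delta^{-\delta}(1+3J\delta)\le e^\eta,\qquad \mu\{q<\varepsilon\}\le\delta^2 .$$
Let $\ell(x)$ be the least integer $\ell\ge0$ with $\varepsilon\theta^\ell\le q(x)$. Then $\ell(x)>0$ exactly when $q(x)<\varepsilon$. By (2), $|\ell(fx)-\ell(x)|\le1$.

Let $Y$ be the set of $x\in X$ such that, for every $n\geq0$, the word
$$\big(\ell(x),\ell(fx),\dots,\ell(f^nx)\big)$$
has at most $\delta(n+1)$ nonzero entries. The maximal ergodic inequality gives $\mu(Y)\ge1-\delta$. Taking $n=0$ shows that $\ell=0$ on $Y$.

Sort the points of $A$ into classes according to their words $(\ell_0,\dots,\ell_n)$. We claim that a class whose word has $s$ nonzero entries splits into at most $J^s$ pieces $S$ satisfying
$$\operatorname{diam}f^j(S)\le\varepsilon\theta^{\ell_j}\qquad(0\le j\le n). \tag{5}$$
We arrange this for $j=0,1,\dots,n$ in turn.

* If $\ell_j=0$, then (5) already holds at time $j$, because $A$ has $d_n$-diameter at most $\varepsilon$.
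* If $\ell_j>0$, then $j\ge1$, and each current piece satisfies
$$\operatorname{diam}f^j(S)\le L\varepsilon\theta^{\ell_{j-1}}\le(L/\theta)\,\varepsilon\theta^{\ell_j}.$$
By (C2) it splits into at most $J$ pieces satisfying (5) at time $j$.

This proves the claim. By (5) and the definition of $\ell$, each piece $S$ lies in $U_n(x)$ for any $x\in S$.

There are at most $\binom ns3^s$ words with $s$ nonzero entries, because $\ell_0=0$ and each nonzero entry differs from its predecessor by at most one. So the total number of pieces is at most
$$\sum_{s\le\delta(n+1)}\binom ns(3J)^s\le\delta^{-\delta(n+1)}\sum_{s=0}^n\binom ns(3J\delta)^s\le\delta^{-\delta}e^{\eta n}\le2e^{\eta n}.\qquad ∎$$

## 5. Proof of the Theorem

Fix $r>0$ and put $\rho_n=e^{-rn}$. Since $\rho_n\to0$, the inequality $h_\mu\le\mathcal E_\mu^r$ is immediate.

For the other inequality, let $0<\eta<1$ and take $C,\varepsilon,Y$ from the two lemmas. For every $y\in M$ and every $n$, they give a cover of $Y\cap B_n(y,\varepsilon/2)$ by at most
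$$N_n=2Ce^{(mr+2\eta)n}$$
sets $S$ of $d_n$-diameter at most $\rho_n$. Passing to closures, we may assume these sets are Borel. Each of them satisfies $S\subset B_n(x,\rho_n)$ for all $x\in S$, so
$$\int_S\frac{d\mu(x)}{\mu(B_n(x,\rho_n))}\le1. \tag{6}$$
The denominator is positive on the support of $\mu$, hence almost everywhere.

By the symmetry of $d_n$, Tonelli's theorem and (6),
$$\int_Y\frac{\mu(B_n(x,\varepsilon/2))}{\mu(B_n(x,\rho_n))}\,d\mu(x)=\int_M\left(\int_{Y\cap B_n(y,\varepsilon/2)}\frac{d\mu(x)}{\mu(B_n(x,\rho_n))}\right)d\mu(y)\le N_n .$$
Thus the ratio on the left exceeds $n^2N_n$ on a subset of $Y$ of measure at most $n^{-2}$. By the Borel–Cantelli lemma, for almost every $x\in Y$ and all large $n$,
$$\mu\big(B_n(x,\rho_n)\big)\ge\frac{\mu\big(B_n(x,\varepsilon/2)\big)}{n^2N_n}. \tag{7}$$

Apply $-\frac1n\log$ and take upper limits. The decay rate at a fixed radius is at most $h_\mu(x)$, by monotonicity in the radius. Hence
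$$\mathcal E_\mu^r(x)\le h_\mu(x)+mr+2\eta\qquad\text{for almost every }x\in Y.$$
For any $\gamma>0$, the set $\{\mathcal E^r_\mu>h_\mu+mr+\gamma\}$ therefore has measure at most $\eta$ for all small $\eta$, and so is null. This proves $\mathcal E^r_\mu\le h_\mu+mr$ almost everywhere.

Finally, letting $r\to0$ along a sequence gives $\mathcal E_\mu=h_\mu$ almost everywhere. ∎

## 6. Remarks

**Lower limits.** Brin and Katok [3] showed that replacing $\limsup$ by $\liminf$ in the definition of $h_\mu$ gives the same value almost everywhere. Since $B_n(x,e^{-rn})\subset B_n(x,\varepsilon)$ for large $n$, the Theorem implies the same for $\mathcal E_\mu$, as noted in [2].

**The constant $m$.** It cannot be replaced by a smaller constant. For the identity map with normalized volume, $h_\mu=0$ and $\mathcal E^r_\mu=mr$.

**The density lemma.** The argument also proves the Bowen–Lebesgue density lemma [2, Lemma 2.3]. Let $Z$ be a Borel set. Estimate (6) remains true with $\mu$ replaced by its restriction to $Z$. Integrating over $Y\cap Z$, we get (7) with $\mu(Z\cap B_n(x,\rho_n))$ on the left, for almost every $x\in Y\cap Z$. For $0<r'\le r$ and large $n$ we have $\rho_n\le e^{-r'n}\le\varepsilon/2$. Letting $\eta\to0$ as above, we find that for almost every $x\in Z$ and all $0<r'\le r$,
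$$0\le\limsup_{n\to\infty}-\frac1n\log\frac{\mu\big(Z\cap B_n(x,e^{-r'n})\big)}{\mu\big(B_n(x,e^{-r'n})\big)}\le mr .$$
So this upper limit tends to $0$ as $r'\to0$, which is the statement of that lemma.

## References

[1] S. Ben Ovadia, *Tubular dimension: leaf-wise asymptotic local product structure, and entropy and volume growth*, preprint version, 2024.

[2] S. Ben Ovadia and F. Rodriguez-Hertz, *Neutralized local entropy and dimension bounds for invariant measures*, Int. Math. Res. Not. (2024); arXiv:2302.10874. Numbering and descriptions refer to the arXiv version.

[3] M. Brin and A. Katok, *On local entropy*, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30–38.

[4] E. Chen, Y. Xie and X. Zhou, *Variational principles for $r$-neutralized Pfister–Sullivan entropy*, arXiv:2610.11639.

[5] C. Dong and Q. Qiao, *On $r$-neutralized entropy: entropy formula and existence of measures attaining the supremum*, Comm. Math. Phys. 406 (2025), Article 74; arXiv:2408.02397.

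[6] F. Ledrappier and L.-S. Young, *The metric entropy of diffeomorphisms, I and II*, Ann. of Math. 122 (1985), 509–574.

[7] R. Mañé, *A proof of Pesin's formula*, Ergodic Theory Dynam. Systems 1 (1981), 95–102.

[8] S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989), 215–235.

[9] V. I. Oseledets, *A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems*, Trans. Moscow Math. Soc. 19 (1968), 197–231.

[10] P. Thieullen, *Généralisation du théorème de Pesin pour l'$\alpha$-entropie*, in Lyapunov Exponents (Oberwolfach, 1990), Lecture Notes in Math. 1486, Springer, 1991.

[11] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Math. 79, Springer, 1982.

[12] *Symbolic extension of $\mathcal C^{1,\alpha}$ maps in arbitrary dimensions*, arXiv:2608.05701.
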